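\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,hyperref,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Bin}{\operatorname{Bin}}

\begin{document}

\title{\textbf{Random covering and counting results for blocking sets in projective planes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $\beta(\Pi_q,p)$ for the size of a smallest blocking set inside a $p$-random subset of a projective plane $\Pi_q$ of order $q$. We prove that $\beta(\Pi_q,1/2)=\Omega(q\log q/\log\log q)$ asymptotically almost surely, which is tight up to the factor $\log\log q$. This confirms Alon's conjecture that $\beta(\Pi_q,1/2)/q\to\infty$, and it gives a negative answer to a 1981 question of Erd\H{o}s on pairwise balanced designs. When $p$ is polynomially small or close to $1$, we find the order of magnitude of $\beta(\Pi_q,p)$.

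We also show that for $q<m=o(q\log q)$, the proportion of $m$-point sets that are blocking is $q^{-(1+o(1))q}$. In a slightly shorter range we count these sets up to a factor $e^{o(q)}$.

All these results come from two container theorems for blocking sets, which we derive from the pseudorandomness of the point-line incidence graph.
\end{abstract}

\section{Introduction}

Let $\Pi_q$ be a projective plane of order $q$, not necessarily Desarguesian, and let $n=q^2+q+1$ be its number of points. A \textit{blocking set} is a point set that meets every line. We allow it to contain a line. Every blocking set has at least $q+1$ points. If it contains no line, then it has at least $q+\sqrt q+1$ points by a theorem of Bruen~\cite{Bruen}, and Blokhuis~\cite{Blokhuis} raised this bound to $3(q+1)/2$ for Desarguesian planes of prime order. An old problem of Erd\H{o}s asks whether every projective plane has a blocking set with $O(1)$ points on each line. Erd\H{o}s--Silverman--Stein~\cite{ESS} showed that $O(\log q)$ can always be achieved.

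This paper concerns two extremal questions about blocking sets: how small they can be inside a random subset of $\Pi_q$, and how many of them have a given size. We take these questions in turn.

\subsection{Random covering results}

A \textit{pairwise balanced design} is a family of subsets (called blocks) of a $v$-point set such that any two points lie in exactly one block. If ``exactly one'' is relaxed to ``at most one'', the family is a \textit{partial design}. In 1981, Erd\H{o}s~\cite{Erdos} asked whether every pairwise balanced design whose blocks have size greater than $c\sqrt v$ admits a set meeting each block in at least one and at most $C(c)$ points. He also posed the question for partial designs, see Problem~664 in~\cite{Bloom}.

Alon~\cite{Alon} answered the question for partial designs in the negative, by keeping an independent random part of each line of $\Pi_q$. This leaves many pairs uncovered, so the question for pairwise balanced designs stayed open. For that question Alon proposed to keep a random half of the points instead.

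Let $\mathbf S_p$ be a \textit{$p$-random set} in $\Pi_q$, so that the points belong to $\mathbf S_p$ independently with probability $p$ each. Let $\beta(\Pi_q,p)$ be the minimum size of a blocking set contained in $\mathbf S_p$, with the value $\infty$ if there is none. Alon~\cite{Alon} conjectured that $\beta(\Pi_q,1/2)/q$ tends to infinity with high probability, and he suggested that it may even have order $\log q$. We know of no earlier superlinear lower bound. Our first theorem proves the conjecture, and falls short of the suggested rate by a factor $\log\log q$.

\begin{theorem}\label{thm:random1}
There is an absolute constant $c>0$ such that for $3(\log q)/q\le p\le 1-1/\log q$, and in particular for $p=1/2$, asymptotically almost surely
\[
\frac{c\,q\log q}{\log\log q}\le \beta(\Pi_q,p)\le 4q\log q.
\]
\end{theorem}

The same argument answers the question of Erd\H{o}s negatively for every $c<1$.

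\begin{theorem}\label{thm:design}
For every sufficiently large $v$ there is a pairwise balanced design on $v$ points, all of whose blocks have size $(1+o(1))\sqrt v$, such that every set meeting all blocks has $\Omega(\log v/\log\log v)$ points in some block.
\end{theorem}

In any design with these block sizes, a random set of suitable density meets every block in between $1$ and $O(\log v)$ points. So Theorem~\ref{thm:design} is also tight up to the iterated logarithm. Near both ends of the range of $p$ we can close the gap.

\begin{theorem}\label{thm:random2}
Fix $\varepsilon\in(0,1)$. Asymptotically almost surely,
\[
\beta(\Pi_q,p)=
\begin{cases}
\Theta_\varepsilon(q\log q), & 3(\log q)/q\le p\le q^{-\varepsilon},\\[4pt]
\Theta\left(\dfrac{q\log q}{\log (1/(1-p))}\right), & 1-1/\log q\le p\le 1-1/q.
\end{cases}
\]
\end{theorem}

The closest earlier results concern $\varepsilon$-nets for lines. Balogh--Solymosi~\cite{BSo} and Balogh--Samotij~\cite{BSa} used containers to show that random subsets of grids have no small nets, and Hoshen--Samotij~\cite{HS} recently obtained the optimal bound. The main theorem of~\cite{HS} applies to all almost regular uniform linear hypergraphs, but it needs the random set to miss many edges. In $\Pi_q$ this restricts it to $p<(\log q)/q$.

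Our starting point is the argument of Chen--Liu--Nie--Zeng~\cite{CLNZ} for general position sets in random subsets of $\mathbb F_q^2$. They use the pseudorandomness of the incidence graph to discard atypical lines, obtain balanced supersaturation on the remaining lines, and iterate this into a container theorem. The complement of a blocking set is an independent set in the hypergraph of lines, so the same plan makes sense here. However, the uniformity of this hypergraph equals its degree, which puts it out of reach of the container lemma of Balogh--Morris--Samotij~\cite{BMS} and Saxton--Thomason~\cite{ST}. We therefore construct the containers directly, and pseudorandomness enters a second time in this construction.

\subsection{Counting results}

How many blocking sets of size $m$ does $\Pi_q$ have? Adding points to a fixed line gives the lower bound $\binom{n-q-1}{m-q-1}$. The related problem of counting minimal blocking sets arises in the work of Lopez--Villarreal--Watson--Whyte~\cite{LVWW} on transverse-free curves. We show that the trivial construction gives the right proportion, asymptotically in the exponent.

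\begin{theorem}\label{thm:counting1}
If $q+1\le m=o(q\log q)$, then $\Pi_q$ has $q^{-(1+o(1))q}\binom nm$ blocking sets of size $m$.
\end{theorem}

This range cannot be extended to $m=O(q\log q)$, because almost every set of size $3q\log q$ is blocking. For slightly smaller $m$ we have a finer estimate.

\begin{theorem}\label{thm:counting2}
If $q+1\le m=o\left(q\log q/(\log\log q)^2\right)$, then $\Pi_q$ has $e^{o(q)}\binom{n-q-1}{m-q-1}$ blocking sets of size $m$.
\end{theorem}

\bigskip

Section~\ref{sec:prelim} collects two standard tools. Section~\ref{sec:dense} contains the first container theorem and the proofs of Theorems~\ref{thm:random1} and~\ref{thm:design}. Section~\ref{sec:sparse} contains the second container theorem and the proof of Theorem~\ref{thm:random2}. The counting results are deduced in Section~\ref{sec:counting}, and Section~\ref{sec:remarks} discusses what remains open.

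Asymptotic notation refers to $q\to\infty$, and \textit{asymptotically almost surely} (a.a.s.) means with probability $1-o(1)$. We always assume that $q$ is sufficiently large. Logarithms are natural. The point set of $\Pi_q$ is $X$ and its line set is $\cL$. For $f:X\to\mathbb R$ and $Y\subset X$ we write $f(Y)=\sum_{x\in Y}f(x)$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the Euclidean inner product and norm.

\section{Preliminaries}\label{sec:prelim}

We use the inequalities of Markov and Chernoff without comment, as well as the bounds $1/(q+1)\le (q+1)/n\le 1/q$. The following form of the expander mixing lemma (see~\cite{AC}) expresses the pseudorandomness of the incidence graph.

\begin{lemma}\label{lem:mixing}
For all $f:X\to\mathbb R$ and $w:\cL\to\mathbb R$,
\[
\sum_{\ell\in\cL}\Big(f(\ell)-\frac{q+1}{n}f(X)\Big)^2\le q\|f\|^2
\quad\text{and}\quad
\sum_{x\in X}\Big(\sum_{\ell\ni x}w(\ell)-\frac{q+1}{n}\sum_{\ell\in\cL}w(\ell)\Big)^2\le q\|w\|^2.
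\]
\end{lemma}
\begin{proof}
The line-point incidence matrix $N$ satisfies $N^tN=qI+J$, where $J$ is the all-one matrix. Put $f_0=f-f(X)/n$, so that $Jf_0=0$. The first sum equals $\|Nf_0\|^2=q\|f_0\|^2\le q\|f\|^2$. The second inequality is the first one in the dual plane.
\end{proof}

The next lemma lets us estimate sums over a pencil of lines from a random sample.

\begin{lemma}\label{lem:sampling}
Let $\mathbf T$ be a $\tau$-random subset of a fixed point set, and let $x\in X$. For each line $\ell\ni x$, let $\mathbf Y_\ell\in[-L,L]$ be a random variable determined by $(\mathbf T\cap\ell)\setminus\{x\}$. Then
\[
\Pr\bigg[\Big|\sum_{\ell\ni x}(\mathbf Y_\ell-\E \mathbf Y_\ell)\Big|>L\sqrt q\log q\bigg]\le q^{-4}.
\]
\end{lemma}
\begin{proof}
The $q+1$ sets $\ell\setminus\{x\}$ are disjoint, so the variables are independent. Hoeffding's inequality~\cite{Hoeffding} bounds the probability by $2\exp\left(-q(\log q)^2/(2q+2)\right)\le q^{-4}$.
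\end{proof}

\section{Blocking sets in dense random sets}\label{sec:dense}

This section contains the proofs of Theorems~\ref{thm:random1} and~\ref{thm:design}. In its first two subsections we fix real numbers $K,\tau$ and an integer $R$ such that
\begin{equation}\label{eq:parameters}
K\ge1,\qquad R\ge 8K,\qquad 0<\tau\le\frac1{\log q},\qquad \tau^{-6R}\le M:=q^{1/100}.
\end{equation}
These conditions imply $R\le(\log q)/600\le1/\tau$ and $\tau\ge 2/M$. We set
\[
\sigma=10K/R^2\quad\text{and}\quad \rho=\tau/R,
\]
and note that $\sigma<1/6$ and $\tau^2\le\rho\le\tau$.

\subsection{Pseudorandomness and balanced supersaturation for weighted lines}

A Poisson variable $\mathbf Z$ with mean $R$ satisfies $\E[\mathbf Zh(\mathbf Z-1)-Rh(\mathbf Z)]=0$ for every bounded $h$. This identity underlies the Stein--Chen method~\cite{Chen}. We construct a weight $h$ for which the expression in brackets is positive whenever $\mathbf Z\ge1$, and which can be estimated from a sparse sample. It comes from solving the Stein--Chen equation for a Bonferroni polynomial.

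\begin{lemma}\label{lem:weight}
There are functions $h,\hat h:\mathbb Z_{\ge0}\to\mathbb R$ such that
\begin{enumerate}[(i)]
\item $h(s)\ge0$ for all $s\ge0$, and $Rh(0)\ge1/2$,
\item $sh(s-1)-Rh(s)\ge(1-\tau)^se^{-R}/2$ for all $s\ge1$, and
\item $|\hat h(s)|\le\tau^{-5R}$ and $\E\,\hat h(\Bin(s,\tau))=h(s)$ for all $s\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d=4R+1$ and $\kappa=\sum_{i=0}^d(-R)^i/i!$. Since $d$ is odd, Taylor's theorem gives
\[
0\le e^{-R}-\kappa\le\frac{R^{d+1}}{(d+1)!}\le\left(\frac e4\right)^{4R+2}\le\frac{e^{-R}}2.
\]
Hence $e^{-R}/2\le\kappa\le1/2$. Define
\[
c_j=-\frac{j!}{R^{j+1}}\sum_{i=j+1}^d\frac{(-R)^i}{i!}\quad(0\le j\le d)
\qquad\text{and}\qquad
Q(s)=\sum_{j=0}^dc_j\binom sj.
\]
Then $Rc_0=1-\kappa$, $c_d=0$, and $jc_{j-1}-Rc_j=-(-1)^j$ for $1\le j\le d$. Also $|c_j|\le e^R$, because $j!/i!\le1/(i-j-1)!$ for $i>j$. Using $s\binom{s-1}{j-1}=j\binom sj$, we get for every integer $s\ge1$
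\begin{equation}\label{eq:stein}
sQ(s-1)-RQ(s)=\kappa-\sum_{j=0}^d(-1)^j\binom sj=\kappa+\binom{s-1}{d}\ge\kappa.
\end{equation}
Iterating \eqref{eq:stein} shows that $Q(s)\ge\frac{R^ts!}{(s+t)!}Q(s+t)$ for all integers $s,t\ge0$. The right side tends to $0$ as $t\to\infty$, since $Q$ is a polynomial. Thus $Q(s)\ge0$.

Now let $h(s)=(1-\tau)^sQ(s)$. Then (i) holds, and (ii) follows from \eqref{eq:stein} together with $h(s-1)\ge(1-\tau)^sQ(s-1)$. Finally, let $\hat h(j)=c_j\left((1-\tau)/\tau\right)^j$ for $j\le4R$, and $\hat h(j)=0$ otherwise. Then $|\hat h(j)|\le e^R\tau^{-4R}\le\tau^{-5R}$, and
\[
\E\,\hat h(\Bin(s,\tau))=\sum_j\binom sj\tau^j(1-\tau)^{s-j}\hat h(j)=(1-\tau)^sQ(s).\qedhere
\]
\end{proof}

A \textit{profile of mass $m$} is a function $\pi:X\to[0,1]$ with $\pi(X)=m$. We think of it as a fractional guess for a blocking set of size $m$. Given $\pi$, define
\[
V_\pi=\{x:\pi(x)\ge1/2\},\qquad C_\pi=\{x:\pi(x)\ge1-\tau\},
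\]
\[
\cL_\pi=\{\ell\in\cL:\pi(\ell)\le R/2\text{ and }\ell\cap C_\pi=\emptyset\}.
\]
For $Y\subset X$, let
\[
H_\pi(Y)=\rho^{|Y\cap V_\pi|}\,h(|Y\setminus V_\pi|)
\quad\text{and}\quad
\hat H_\pi(Y)=\Big(1-\frac{1-\rho}{\tau}\Big)^{|Y\cap V_\pi|}\hat h(|Y\setminus V_\pi|).
\]
Let $\mathbf Y$ be a $\tau$-random subset of $Y$. Its parts inside and outside $V_\pi$ are independent, and $(1-\tau)+\tau\big(1-\frac{1-\rho}\tau\big)=\rho$. So Lemma~\ref{lem:weight}(iii) gives
\begin{equation}\label{eq:unbiased}
\E\,\hat H_\pi(\mathbf Y)=H_\pi(Y).
\end{equation}
A line of $\cL_\pi$ has at most $R$ points in $V_\pi$. Together with \eqref{eq:unbiased}, this shows that
\begin{equation}\label{eq:bounded}
|\hat H_\pi(Y)|\le\tau^{-6R}\le M\quad\text{and}\quad 0\le H_\pi(Y)\le M\qquad\text{whenever }Y\subset\ell\in\cL_\pi.
\end{equation}

For a point set $B$, define the \textit{score} of a point $x$ by
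\[
G_{\pi,B}(x)=\sum_{\ell\in\cL_\pi:\ x\in\ell}H_\pi\big((B\cap\ell)\setminus\{x\}\big).
\]
Define $\hat G_{\pi,B}$ in the same way with $\hat H_\pi$ in place of $H_\pi$. The score of $x$ does not depend on whether $x\in B$. Hence $\langle\one_B-\pi,G_{\pi,B}\rangle$ would have mean zero if the points of $B$ were drawn independently according to $\pi$. Our supersaturation result says that for a blocking set this quantity is large, while the scores are balanced around one value.

\begin{lemma}\label{lem:supersaturation}
Let $B$ be a blocking set of size $m\le Kq$, and let $\pi$ be a profile of mass $m$ with $|C_\pi|\le(1-\sigma)q$. Then $G=G_{\pi,B}$ satisfies
\begin{enumerate}[(i)]
\item $\langle\one_B-\pi,G\rangle\ge q^2/M$, and
\item $\|G-\mu\|^2\le M^3q^3$ for some integer $\mu\in[0,(q+1)M]$.
\end{enumerate}
\end{lemma}
\begin{proof}
At least $n-(1-\sigma)q(q+1)\ge10Kq^2/R^2$ lines avoid $C_\pi$. Both $\pi$ and $\one_B$ have squared norm at most $Kq$, and their average over a line is $(q+1)m/n\le K\le R/8$. By Lemma~\ref{lem:mixing}, the number of lines with $\pi(\ell)>R/2$ or $|B\cap\ell|>R$ is at most
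\[
\frac{Kq^2}{(3R/8)^2}+\frac{Kq^2}{(7R/8)^2}\le\frac{9Kq^2}{R^2}.
\]
Therefore at least $q^2/R^2$ lines $\ell\in\cL_\pi$ satisfy $|B\cap\ell|\le R$.

We have $\langle\one_B-\pi,G\rangle=\sum_{\ell\in\cL_\pi}\Delta_\ell$, where
\[
\Delta_\ell=\sum_{x\in B\cap\ell}(1-\pi(x))H_\pi\big((B\cap\ell)\setminus\{x\}\big)-\pi(\ell\setminus B)H_\pi(B\cap\ell).
\]
Fix $\ell\in\cL_\pi$, and suppose that $B\cap\ell$ has $r$ points inside $V_\pi$ and $s$ points outside it. If $s\ge1$, we keep only the terms with $x\notin V_\pi$ in the sum and obtain
\[
\Delta_\ell\ge\frac{\rho^r}2\big(sh(s-1)-Rh(s)\big)\ge\frac{e^{-R}}4\rho^r(1-\tau)^s.
\]
If $s=0$, then $r\ge1$ because $B$ is blocking. Every $x\in\ell$ has $1-\pi(x)>\tau=R\rho$, so
\[
\Delta_\ell\ge R\rho\cdot\rho^{r-1}h(0)-\frac R2\rho^rh(0)\ge\frac{\rho^r}4.
\]
In both cases $\Delta_\ell\ge e^{-R}\rho^{|B\cap\ell|}/4>0$. Since $4R^2\le e^R\le\tau^{-R}$ and $\rho\ge\tau^2$, it follows that
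\[
\langle\one_B-\pi,G\rangle\ge\frac{q^2}{R^2}\cdot\frac{e^{-R}\rho^R}{4}\ge\tau^{4R}q^2\ge\frac{q^2}M.
\]

For (ii), let $w(\ell)=H_\pi(B\cap\ell)$ if $\ell\in\cL_\pi$, and $w(\ell)=0$ otherwise. Put $\mu_0=\frac{q+1}n\sum_\ell w(\ell)$. By \eqref{eq:bounded}, the number $\mu_0$ and all values of $G$ lie in $[0,(q+1)M]$. For $x\notin B$ we have $G(x)=\sum_{\ell\ni x}w(\ell)$. Lemma~\ref{lem:mixing} now gives
\[
\|G-\mu_0\|^2\le qnM^2+Kq(q+1)^2M^2\le3KM^2q^3.
\]
With $\mu=\lfloor\mu_0\rfloor$ we get $\|G-\mu\|^2\le6KM^2q^3+2n\le M^3q^3$.
\end{proof}

A sample of $B$ will determine the scores only up to a small error. We remove the effect of this error by rounding to a randomly shifted grid, a device borrowed from Saks--Zhou~\cite{SZ}. Rounding alone could leave more than $q$ points close to the grid, which would be too many to list. Part (ii) of Lemma~\ref{lem:supersaturation} prevents this. Set
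\[
D=\lceil q/M^2\rceil\quad\text{and}\quad\eta=M\sqrt q\log q.
\]

\begin{lemma}\label{lem:rounding}
In the setting of Lemma~\ref{lem:supersaturation}, there is an integer $b$ with $|b|\le q^2$ such that the function $y=\lfloor(G-b)/D\rfloor$ satisfies
\begin{equation}\label{eq:direction}
\langle\one_B-\pi,y\rangle\ge q\quad\text{and}\quad\|y\|^2\le M^8q,
\end{equation}
and such that $G(x)-b$ is within distance $\eta$ of $D\mathbb Z$ for at most $q^{2/3}$ points $x$.
\end{lemma}
We call these points \textit{exceptional}.
\begin{proof}
Let $b=\mu-\xi$, where $\xi$ is a uniformly random integer in $[D/4,3D/4]$. For every $\xi$ we have $|b|\le q^2$, and $|y-(G-\mu)/D|\le1$ pointwise. The values of $\one_B-\pi$ sum to zero, and their absolute values sum to at most $2Kq$. Hence
\[
\langle\one_B-\pi,y\rangle\ge\frac{q^2}{MD}-2Kq\ge\frac{Mq}2-2Kq\ge q.
\]
If $|G(x)-\mu|<D/4$, then $y(x)=0$. So $|y|\le5|G-\mu|/D$ everywhere, and
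\[
\|y\|^2\le25M^3q^3/D^2\le25M^7q\le M^8q.
\]

Since $\eta<D/8$, a point with $|G(x)-\mu|\le D/8$ is never exceptional. By Lemma~\ref{lem:supersaturation}(ii), there are at most $64M^7q$ other points. The variable $\xi$ takes at least $D/3$ values, and at most $2\eta+1$ of them make a given point exceptional. The expected number of exceptional points is therefore at most
\[
64M^7q\cdot\frac{9\eta}D\le576M^{10}\sqrt q\log q\le q^{2/3}.
\]
Some value of $\xi$ thus has all the required properties.
\end{proof}

\subsection{The first container theorem}

We now show that every small blocking set contains one of few large sets, which we call \textit{cores}. The complements of the cores are containers, in the usual sense, for the complements of the blocking sets.

\begin{theorem}\label{thm:container1}
Let $q$ exceed a suitable absolute constant, and let $K,R,\tau$ satisfy \eqref{eq:parameters}. Then there is a collection $\cF$ of point sets in $\Pi_q$ such that
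\begin{enumerate}[(i)]
\item every blocking set of size at most $Kq$ contains a member of $\cF$,
\item $|F|\ge(1-10K/R^2-2\tau)q\ge q/2$ for all $F\in\cF$, and
\item $|\cF|\le\exp\left(\tau q(\log q)^2\right)$.
\end{enumerate}
\end{theorem}

The proof starts from the constant profile and uses Lemma~\ref{lem:rounding} repeatedly to move it towards $\one_B$. An energy argument, as in the weak regularity lemma of Frieze--Kannan~\cite{FK}, bounds the number of steps. We then show that the whole process can be replayed from a single sparse sample of $B$ and a short list of corrections. Random samples serve a similar purpose in the work of Katz--Trevisan~\cite{KT} on locally decodable codes and of Saxton--Thomason~\cite{ST2} on containers for linear hypergraphs.

\begin{proof}[Proof of Theorem~\ref{thm:container1}]
Let $B$ be a blocking set of size $m\le Kq$, and let $\pi_0$ be the constant profile $m/n$. Given a profile $\pi_t$ of mass $m$, write $C_t=C_{\pi_t}$ and note that $|C_t|\le2Kq$. We distinguish three cases.
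\begin{enumerate}[(a)]
\item If $|C_t|\le(1-\sigma)q$, let $b_t$ be the least integer that satisfies Lemma~\ref{lem:rounding} for $B$ and $\pi_t$, and let $y_t$ be the corresponding function.
\item If $|C_t|>(1-\sigma)q$ and $|C_t\setminus B|>2\tau|C_t|$, let $y_t=-M\one_{C_t}$.
\item Otherwise, stop and output $F(B)=C_t\cap B$.
\end{enumerate}
In cases (a) and (b), let $\pi_{t+1}$ be the profile of mass $m$ nearest to $\pi_t+M^{-8}y_t$ in Euclidean distance.

We first bound the number of steps. The inequalities \eqref{eq:direction} hold for $\pi_t$ and $y_t$ in case (b) as well. Indeed, in that case $\|y_t\|^2\le2KM^2q$ and
\[
\langle\one_B-\pi_t,y_t\rangle=M\big(\pi_t(C_t)-|C_t\cap B|\big)\ge M\tau|C_t|\ge q.
\]
The profiles of mass $m$ form a closed convex set containing $\one_B$, so projecting onto this set does not increase the distance to $\one_B$. Thus every step gives
\[
\|\one_B-\pi_{t+1}\|^2\le\|\one_B-\pi_t\|^2-2M^{-8}q+M^{-16}\cdot M^8q=\|\one_B-\pi_t\|^2-M^{-8}q.
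\]
As $\|\one_B-\pi_0\|^2\le Kq$, the process stops at some time $t^*\le KM^8\le M^9$.

Let $\cF$ consist of all outputs $F(B)$. Then (i) is clear, and (ii) holds because $|F(B)|\ge(1-2\tau)(1-\sigma)q$. It remains to count the outputs.

Fix $B$, and hence the entire sequence $(\pi_t)$. Only now take a $\tau$-random subset $\mathbf T$ of $B$. By \eqref{eq:unbiased}, we have $\E\,\hat G_{\pi_t,\mathbf T}(x)=G_{\pi_t,B}(x)$ for all $t$ and $x$. Apply Lemma~\ref{lem:sampling} with $L=M$, as \eqref{eq:bounded} allows, and take a union bound over the at most $M^9n$ pairs $(t,x)$. Since also $|\mathbf T|\le2\tau Kq$ with probability at least $1/2$, there is a set $T\subset B$ such that
\begin{equation}\label{eq:fingerprint}
|T|\le2\tau Kq\quad\text{and}\quad\big|\hat G_{\pi_t,T}(x)-G_{\pi_t,B}(x)\big|\le\eta\quad\text{for all }t<t^*\text{ and }x\in X.
\end{equation}
The \textit{record} of $B$ consists of the following data:
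\begin{itemize}
\item the numbers $m$ and $t^*$, and the case that occurs at each step;
\item for each step in case (a), the integer $b_t$, the exceptional points, and the values of $y_t$ at those points;
\item the sets $T$ and $C_{t^*}\setminus B$.
\end{itemize}

We claim that the record determines every $\pi_t$. This is clear for $t=0$. Suppose that $\pi_t$ is known and $t<t^*$. In case (b), the function $y_t$ depends only on $\pi_t$. In case (a), its values at exceptional points are recorded. At any other point, \eqref{eq:fingerprint} gives
\[
y_t(x)=\left\lfloor\frac{\hat G_{\pi_t,T}(x)-b_t}{D}\right\rfloor,
\]
and the right side depends only on $\pi_t$, $T$ and $b_t$. So $y_t$ and $\pi_{t+1}$ are determined, which proves the claim. In particular the record determines $C_{t^*}$, and therefore $F(B)$.

Finally we count records. The values of $y_t$ in case (a) are integers of absolute value at most $\|y_t\|\le q$. So the data of one step can be chosen in at most
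\[
1+(2q^2+1)\big(n(2q+1)+1\big)^{q^{2/3}}\le\exp(q^{0.7})
\]
ways. There are at most $M^9=q^{0.09}$ steps, so the first two items of the record have at most $\exp(q^{0.8})$ values. The two sets in the last item have sizes at most $2\tau Kq$ and $4\tau Kq$. Using $K\le(\log q)/4800$ and $\tau q\ge q^{0.99}$, we conclude that
\[
\log|\cF|\le q^{0.8}+6\tau Kq\log(n+1)\le\tau q(\log q)^2.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:random1} and~\ref{thm:design}}

Both theorems rest on the following lower bound.

\begin{proposition}\label{prop:lower}
Let $p=p(q)\in(0,1)$, and let $\mathbf P$ be a random point set such that $\Pr[F\subset\mathbf P]\le p^{|F|}$ for all $F\subset X$. Then a.a.s.\ every blocking set contained in $\mathbf P$ has size at least
\[
\frac{q\log q}{10^4\log\left((\log q)^3/(1-p)\right)}.
\]
\end{proposition}
\begin{proof}
Put $\tau=(1-p)/(\log q)^3$ and $z=(\log q)/(600\log(1/\tau))$. The claimed bound is less than $zq/16$, so it is trivial if $z<8$. Otherwise let $R=\lfloor z\rfloor$ and $K=R/8\ge z/16$. Then \eqref{eq:parameters} holds. By Theorem~\ref{thm:container1}, the probability that $\mathbf P$ contains a blocking set of size at most $Kq$ is at most
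\[
|\cF|\,p^{q/2}\le\exp\left(\frac{(1-p)q}{\log q}-\frac{(1-p)q}2\right).
\]
This tends to zero, because $(1-p)q\ge\tau q\ge q^{0.99}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random1}]
If $p\le1-1/\log q$, then $\log\left((\log q)^3/(1-p)\right)\le4\log\log q$. So the lower bound follows from Proposition~\ref{prop:lower}.

For the upper bound we may assume by monotonicity that $p=3(\log q)/q$. Each line misses $\mathbf S_p$ with probability at most $q^{-3}$. Hence a.a.s.\ $\mathbf S_p$ is itself a blocking set, and its size is a.a.s.\ at most $4q\log q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:design}]
Let $q$ be the least prime with $q^2\ge(1+1/\log v)v$. The prime number theorem gives $q=(1+o(1))\sqrt v$, and we have $v/n\le1-1/(4\log q)$. Let $\mathbf P$ be a uniformly random set of $v$ points in the projective plane over $\mathbb F_q$.

We have $\Pr[F\subset\mathbf P]\le(v/n)^{|F|}$ for all $F$. By Proposition~\ref{prop:lower} with $p=1-1/(4\log q)$, a.a.s.\ every blocking set inside $\mathbf P$ has size $\Omega(q\log q/\log\log q)$. Hoeffding's inequality also holds for sampling without replacement~\cite{Hoeffding}. So a.a.s.\ every line meets $\mathbf P$ in $(q+1)v/n+O(\sqrt q\log q)=(1+o(1))\sqrt v$ points.

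Fix an outcome $P$ with both properties. The sets $\ell\cap P$ form a pairwise balanced design on $P$ with the required block sizes. A set $B\subset P$ that meets all blocks is a blocking set of the plane. Its average intersection with a block is
\[
\frac{(q+1)|B|}n\ge\frac{|B|}{q+1}=\Omega\left(\frac{\log v}{\log\log v}\right).\qedhere
\]
\end{proof}

\section{Blocking sets in sparse random sets}\label{sec:sparse}

This section contains the proof of Theorem~\ref{thm:random2}. When $p$ is polynomially small, we can afford a sample that is a constant fraction of the core. This removes the factor $\log\log q$.

\subsection{Supersaturation for tangent lines}

For a point set $A$ and a point $x$, let $t_A(x)$ be the number of lines through $x$ that miss $A\setminus\{x\}$. For $x\in A$ these are the tangents to $A$ at $x$. Every small blocking set has a large subset whose points stand out by this count.

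\begin{lemma}\label{lem:tangents}
Let $\gamma\in(0,1)$, and let $B$ be a blocking set of size at most $Kq$. Then there are a set $A\subset B$ and a number $\lambda\ge4\gamma qe^{-4K}$ such that
\begin{enumerate}[(i)]
\item $|A|\ge(1-\gamma)q$,
\item $t_A(x)\ge\lambda$ for all $x\in A$, and
\item at most $2qe^{4K}/\gamma$ points $x\in X$ satisfy $t_A(x)\ge\lambda/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u(A)$ be the number of lines that miss $A$, and put $\theta=\gamma ne^{-4K}$. Choose $A\subset B$ to minimize $(u(A)+\theta)e^{4|A|/q}$. Set $U=u(A)+\theta$ and $\lambda=4U/q\ge4\gamma qe^{-4K}$.

Since $u(B)=0$, comparing $A$ with $B$ gives $U\le\theta e^{4K}=\gamma n$. Thus $A$ meets at least $(1-\gamma)n$ lines, and (i) follows. For $x\in A$ we have $u(A\setminus\{x\})=u(A)+t_A(x)$. Comparing $A$ with $A\setminus\{x\}$ gives $U+t_A(x)\ge Ue^{4/q}\ge U+\lambda$, which is (ii).

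Let $w$ be the indicator function of the lines that miss $A$. For $x\notin A$ we have $t_A(x)=\sum_{\ell\ni x}w(\ell)$. Also $(q+1)u(A)/n\le\lambda/4$. By Lemma~\ref{lem:mixing}, the number of points $x\notin A$ with $t_A(x)\ge\lambda/2$ is at most
\[
\frac{q\,u(A)}{(\lambda/4)^2}\le\frac{q^3}U\le\frac{qe^{4K}}\gamma.
\]
Adding the at most $Kq$ points of $A$ gives (iii).
\end{proof}

To estimate $t_A$ from a sample, we need to detect an empty line without any bound on how many points the other lines carry. This is the basic task of lossy population recovery. The next lemma is a version of a result of Moitra--Saks~\cite{MS}, see also~\cite{PSW}. We include a short proof.

\begin{lemma}\label{lem:estimator}
For every $\tau\in(0,1)$ and every integer $k\ge1$ there is a function $\varphi:\mathbb Z_{\ge0}\to[-3^k,3^k]$ such that
\[
\left|\E\,\varphi(\Bin(s,\tau))-\one_{\{s=0\}}\right|\le(1-\tau)^k/\tau\quad\text{for all }s\ge0.
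\]
\end{lemma}
\begin{proof}
Put $a=1-\tau$, and consider on the unit disc the functions
\[
\psi(z)=\frac{z+a}{1+az}\quad\text{and}\quad\chi(z)=\frac{\psi(z)-a}\tau=\frac{(1+a)z}{1+az}.
\]
We have $|\psi|\le1$ on the disc, $\psi(-a)=0$, and $|\chi(z)|\le1$ for $|z|=1/3$. For a power series $f=\sum_if_iz^i$, let $\Lambda(f)=\sum_{i<k}f_i(-a)^i$. Define $\varphi(j)=\Lambda(\chi^j)$, which is real. Cauchy's estimate on the circle $|z|=1/3$ gives $|\varphi(j)|\le\sum_{i<k}3^i\le3^k$.

By linearity, $\E\,\varphi(\Bin(s,\tau))=\Lambda\big((a+\tau\chi)^s\big)=\Lambda(\psi^s)$. The Taylor coefficients of $\psi^s$ have absolute value at most $1$. So $\Lambda(\psi^s)$ differs from $\psi^s(-a)=\one_{\{s=0\}}$ by at most $\sum_{i\ge k}a^i=a^k/\tau$.
\end{proof}

\subsection{The second container theorem}

The following theorem allows many more cores than Theorem~\ref{thm:container1}. In return it reaches blocking sets of size $\Omega(q\log q)$.

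\begin{theorem}\label{thm:container2}
Fix $\gamma\in(0,1/10]$. For sufficiently large $q$ there is a collection $\cA$ of point sets in $\Pi_q$ such that
\begin{enumerate}[(i)]
\item every blocking set of size at most $(\gamma/64)q\log q$ contains a member of $\cA$,
\item $|A|\ge(1-\gamma)q$ for all $A\in\cA$, and
\item for every $j$, at most $q^{5\gamma j}$ members of $\cA$ have size $j$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $\varphi$ from Lemma~\ref{lem:estimator} with $\tau=\gamma/2$ and $k=\lfloor(\log q)/5\rfloor$. Then $3^k\le q^{0.22}$ and $(1-\tau)^k\le2q^{-\gamma/10}$. For $T\subset X$, define
\[
\hat t_T(x)=\sum_{\ell\ni x}\varphi\big(|(T\cap\ell)\setminus\{x\}|\big).
\]
Let $S(T)$ consist of the $\lfloor q^{1+\gamma}\rfloor$ points with the largest values of $\hat t_T$, with ties broken by a fixed order of $X$. Let $\cA$ consist of all sets $A$ of size at least $(1-\gamma)q$ such that $A\subset S(T)$ for some $T$ with $|T|\le\gamma|A|$. Then (ii) holds by definition. For $j\ge(1-\gamma)q$, the number of members of size $j$ is at most
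\[
(n+1)^{\gamma j}\binom{\lfloor q^{1+\gamma}\rfloor}j\le\left(q^{3\gamma}\cdot2eq^\gamma\right)^j\le q^{5\gamma j},
\]
which gives (iii).

For (i), let $K=(\gamma/64)\log q$, so that $e^{4K}=q^{\gamma/16}$. Given a blocking set $B$ of size at most $Kq$, take $A$ and $\lambda$ from Lemma~\ref{lem:tangents}. A $\tau$-random subset of $A$ has size at most $\gamma|A|$ with probability at least $1/2$. By Lemmas~\ref{lem:sampling} and~\ref{lem:estimator}, there is thus a set $T\subset A$ with $|T|\le\gamma|A|$ such that for all $x\in X$,
\[
|\hat t_T(x)-t_A(x)|\le q^{0.72}\log q+\frac4\gamma(q+1)q^{-\gamma/10}\le\gamma q^{1-\gamma/16}\le\frac\lambda4.
\]
Hence the set $Z=\{x:\hat t_T(x)\ge3\lambda/4\}$ contains $A$, and all its points satisfy $t_A(x)\ge\lambda/2$. Lemma~\ref{lem:tangents}(iii) gives $|Z|\le\lfloor q^{1+\gamma}\rfloor$. So $A\subset Z\subset S(T)$, and $A\in\cA$.
\end{proof}

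\subsection{Proof of Theorem~\ref{thm:random2}}

\begin{proof}[Proof of Theorem~\ref{thm:random2}]
Suppose first that $3(\log q)/q\le p\le q^{-\varepsilon}$. The upper bound is part of Theorem~\ref{thm:random1}. Apply Theorem~\ref{thm:container2} with $\gamma=\varepsilon/10$ to get
\[
\Pr\left[\beta(\Pi_q,p)\le\frac\varepsilon{640}q\log q\right]\le\sum_{A\in\cA}p^{|A|}\le\sum_{j\ge q/2}q^{-\varepsilon j/2}=o(1).
\]

Now suppose that $1/q\le1-p\le1/\log q$. Then $\log\left((\log q)^3/(1-p)\right)\le4\log(1/(1-p))$, so Proposition~\ref{prop:lower} gives the lower bound. For the upper bound, let $k=\lceil3\log q/\log(1/(1-p))\rceil$, and let $Y$ be the union of $k$ lines through a point $x$. A line that avoids $x$ meets $Y$ in $k$ points, so it misses $\mathbf S_p\cap Y$ with probability $(1-p)^k\le q^{-3}$. Thus a.a.s.\ $\mathbf S_p\cap Y$ meets all such lines. Also, a.a.s.\ every line through $x$ contains a point of $\mathbf S_p$. Adding one such point from each of them gives a blocking set inside $\mathbf S_p$ of size at most $(k+1)(q+1)$, which has the required order.
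\end{proof}

\section{Counting blocking sets}\label{sec:counting}

Each counting theorem follows from one of the two container theorems.

\begin{proof}[Proof of Theorem~\ref{thm:counting1}]
Let $\mathbf P$ be a uniformly random set of $m$ points. It contains a given line with probability
\[
\binom m{q+1}\Big/\binom n{q+1}\ge\big(e(q+1)\big)^{-(q+1)}=q^{-(1+o(1))q}.
\]
This gives the lower bound. For the upper bound, fix $\gamma\in(0,1/10]$. For large $q$ we have $m\le(\gamma/64)q\log q$ and $m/n\le q^{-1+\gamma}$. By Theorem~\ref{thm:container2}, the set $\mathbf P$ is blocking with probability at most
\[
\sum_{A\in\cA}(m/n)^{|A|}\le\sum_{j\ge(1-\gamma)q}q^{-(1-6\gamma)j}\le2q^{-(1-7\gamma)q}.
\]
Since $\gamma$ can be taken arbitrarily small, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counting2}]
The sets containing a fixed line give the lower bound. For the upper bound, apply Theorem~\ref{thm:container1} with
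\[
K=\frac mq,\qquad\tau=\frac1{(\log q)^3},\qquad R=\left\lfloor\frac{\log q}{1800\log\log q}\right\rfloor.
\]
The hypothesis on $m$ ensures that \eqref{eq:parameters} holds and that $10K/R^2+2\tau=o(1/\log q)$. So there is an integer $f\le q$ with $q-f=o(q/\log q)$ such that every member of $\cF$ has at least $f$ points. The number of blocking sets of size $m$ is at most
\[
|\cF|\binom{n-f}{m-f}\le e^{q/\log q}\,n^{q+1-f}\binom{n-q-1}{m-q-1}=e^{o(q)}\binom{n-q-1}{m-q-1}.\qedhere
\]
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

\begin{itemize}
\item We have not proved the rate $\log q$ that Alon suggested for $p=1/2$. Naming a point of the sample $T$ costs about $\log q$ bits, while a point of the core gains only one bit in the union bound. This forces $\tau\le1/\log q$. Our estimator then has size $\tau^{-\Theta(K)}$, which must stay below a power of $q$. Removing the resulting loss seems to need a new idea.

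\begin{problem}[Alon~\cite{Alon}]
Is $\beta(\Pi_q,1/2)=\Theta(q\log q)$ asymptotically almost surely?
\end{problem}

\item The designs in Theorem~\ref{thm:design} arise from a projective plane by deleting an $o(1)$ fraction of its points. Our results do not decide the problem of Erd\H{o}s for the planes themselves. They do restrict the possible examples. Taking $K$ and $R$ constant in Theorem~\ref{thm:container1} shows that every blocking set with at most $C$ points on each line contains one of at most $\exp(q^{1-c})$ fixed sets of size at least $q/2$, where $c=c(C)>0$.

\item Theorem~\ref{thm:counting2} suggests that the trivial construction accounts for nearly all small blocking sets.

\begin{problem}
Let $q+1\le m=o(q\log q)$. Does almost every blocking set of size $m$ in $\Pi_q$ contain a line?
\end{problem}
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Alon} N.~Alon. Blocking partial designs and block-compatible sequences. Manuscript, \url{https://web.math.princeton.edu/~nalon/PDFS/remark191.pdf}.

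\bibitem{AC} N.~Alon and F.~R.~K. Chung. Explicit construction of linear sized tolerant networks. \emph{Discrete Math.}, 72:15--19, 1988.

\bibitem{BMS} J.~Balogh, R.~Morris, and W.~Samotij. Independent sets in hypergraphs. \emph{J. Amer. Math. Soc.}, 28:669--709, 2015.

\bibitem{BSa} J.~Balogh and W.~Samotij. An efficient container lemma. \emph{Discrete Anal.}, Paper No.~17, 2020.

\bibitem{BSo} J.~Balogh and J.~Solymosi. On the number of points in general position in the plane. \emph{Discrete Anal.}, Paper No.~16, 2018.

\bibitem{Blokhuis} A.~Blokhuis. On the size of a blocking set in $PG(2,p)$. \emph{Combinatorica}, 14:111--114, 1994.

\bibitem{Bloom} T.~F. Bloom. Erd\H{o}s problems. \url{https://www.erdosproblems.com/664}.

\bibitem{Bruen} A.~A. Bruen. Blocking sets in finite projective planes. \emph{SIAM J. Appl. Math.}, 21:380--392, 1971.

\bibitem{Chen} L.~H.~Y. Chen. Poisson approximation for dependent trials. \emph{Ann. Probab.}, 3:534--545, 1975.

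\bibitem{CLNZ} Y.~Chen, X.~Liu, J.~Nie, and J.~Zeng. Random Tur\'an and counting results for general position sets over finite fields. arXiv:2309.07744, 2023.

\bibitem{Erdos} P.~Erd\H{o}s. On the combinatorial problems which I would most like to see solved. \emph{Combinatorica}, 1:25--42, 1981.

\bibitem{ESS} P.~Erd\H{o}s, R.~Silverman, and A.~Stein. Intersection properties of families containing sets of nearly the same size. \emph{Ars Combin.}, 15:247--259, 1983.

\bibitem{FK} A.~Frieze and R.~Kannan. Quick approximation to matrices and applications. \emph{Combinatorica}, 19:175--220, 1999.

\bibitem{Hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{HS} I.~Hoshen and W.~Samotij. Optimal lower bounds for epsilon-nets for lines in the plane. arXiv:2608.11457, 2026.

\bibitem{KT} J.~Katz and L.~Trevisan. On the efficiency of local decoding procedures for error-correcting codes. In \emph{Proc. 32nd STOC}, pages 80--86, 2000.

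\bibitem{LVWW} A.~Lopez, B.~Villarreal, R.~Watson, and J.~Whyte. Almost all transverse-free plane curves are trivially transverse-free. arXiv:2502.00549, 2025.

\bibitem{MS} A.~Moitra and M.~Saks. A polynomial time algorithm for lossy population recovery. In \emph{Proc. 54th FOCS}, pages 110--116, 2013.

\bibitem{PSW} Y.~Polyanskiy, A.~T. Suresh, and Y.~Wu. Sample complexity of population recovery. In \emph{Proc. 30th COLT}, 2017.

\bibitem{SZ} M.~Saks and S.~Zhou. $\mathrm{BP_HSPACE}(S)\subseteq\mathrm{DSPACE}(S^{3/2})$. \emph{J. Comput. System Sci.}, 58:376--403, 1999.

\bibitem{ST} D.~Saxton and A.~Thomason. Hypergraph containers. \emph{Invent. Math.}, 201:925--992, 2015.

\bibitem{ST2} D.~Saxton and A.~Thomason. Simple containers for simple hypergraphs. \emph{Combin. Probab. Comput.}, 25:448--459, 2016.

\end{thebibliography}

\end{document}
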